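\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kriz}{K\v{r}\'i\v{z}}

\begin{document}

\title{Hereditary forms of K\v{r}\'i\v{z}'s theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\Kriz\ found a set of topological recurrence which is not a set of measurable recurrence. Griesmer asked, in three forms, whether such examples occur inside every sufficiently recurrent set. We answer two of the three affirmatively in every countably infinite abelian group: if all translates of $S$ are sets of topological recurrence, or if $S$ is dense in the Bohr topology, then $S$ has a subset with the same property, no translate of which is a set of measurable recurrence.

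The third form assumes only that $S$ is a set of topological recurrence. We prove it for a class containing the polynomial sets, the shifted primes and the difference sets, but not in general. We prove its analogue for graphs in full: every graph of infinite chromatic number has a subgraph of infinite chromatic number and finite fractional chromatic number. This follows from a finite theorem. For every graph $K$, each graph of large enough fractional chromatic number has a subgraph which maps homomorphically to $K$ and needs as many colors as $K$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Recurrence inside a given set}
Throughout, $G$ is a countably infinite abelian group, $d^*$ is upper Banach density, and $\T=\mathbb R/\Z$. For $S\subseteq G$ put $\pm S:=S\cup(-S)$. Let $\chi(S)$ be the chromatic number of the graph on $G$ in which distinct $x,y$ are adjacent when $x-y\in\pm S$.

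We call $S$ a \emph{set of topological recurrence} if $\chi(S)=\infty$. We call it a \emph{set of measurable recurrence} if $A-A$ contains a nonzero element of $S$ whenever $d^*(A)>0$. See \cite{BM} for the equivalent dynamical definitions. The \emph{Bohr topology} is the weakest topology on $G$ making every homomorphism $G\to\T$ continuous.

Measurable recurrence implies topological recurrence, and \Kriz\ \cite{Kriz} showed that the converse fails in $\Z$. Griesmer \cite{GrBohr} strengthened this separation in $\mathbb F_p^\omega:=\bigoplus_{n\ge1}\mathbb F_p$. He then asked whether the failure is a feature of specially built sets or can be found everywhere.

\begin{question}[\cite{GrBohr}]\label{q:main}
Let $S\subseteq G$. Are the following true?
\begin{enumerate}
\item[(I)] When all translates of $S$ are sets of topological recurrence, some $S'\subseteq S$ shares this property and has no translate that is a set of measurable recurrence.
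\item[(II)] When $S$ is a set of topological recurrence, some $S'\subseteq S$ is a set of topological recurrence and not of measurable recurrence.
\item[(III)] When $S$ is dense in the Bohr topology, some $S'\subseteq S$ is also dense and has no translate that is a set of measurable recurrence.
\end{enumerate}
\end{question}

Put $\delta(G):=\frac12$ if $G$ has unbounded exponent. Otherwise let $\delta(G)$ be the largest value of $\lfloor p/2\rfloor/p$ over the primes $p$ for which $G/pG$ is infinite. Such a prime exists, because $G$ is then a direct sum of cyclic groups of bounded order.

\begin{theorem}\label{thm:translates}
Statements \textup{(I)} and \textup{(III)} hold in every countably infinite abelian group $G$. In both, given $c<\delta(G)$, we can choose $S'$ disjoint from $A-A$ for some $A\subseteq G$ with $d^*(A)>c$.
\end{theorem}

For $G=\mathbb F_p^\omega$ the constant $\delta(G)$ is the one shown to be optimal in \cite{GrBohr}.

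\subsection{Sets whose translates need not be recurrent}
Most familiar sets of recurrence, such as the squares, are not covered by Theorem \ref{thm:translates}. Their recurrence is usually proved by comparing an average over $S$ with an average over differences. We turn this into a definition. For a finitely supported measure $\mu$ on $G$, write $\hat\mu$ for its Fourier transform and $\check\mu(x):=\mu(-x)$.

\begin{definition}\label{def:square}
A set $S\subseteq G$ has \emph{square type} if for every $\varepsilon>0$ there are finitely supported probability measures $\nu$ on $\pm S\setminus\{0\}$ and $\mu_1,\dots,\mu_N$ on $G$, and a convex combination $\rho=\sum_i\lambda_i\,\mu_i*\check\mu_i$, with $\|\hat\nu-\hat\rho\|_\infty<\varepsilon$.
\end{definition}

\begin{theorem}\label{thm:square}
Suppose $G$ is torsion-free or $G=\mathbb F_p^\omega$. Every $S\subseteq G$ of square type contains a set of topological recurrence, no translate of which is a set of measurable recurrence.
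\end{theorem}

We check in \S\ref{sec:examples} that two large classes have square type. The first consists of the sets containing the nonzero differences of arbitrarily large finite sets. The second consists of the sets of integers satisfying the criterion of Kamae and Mend\`es France \cite{KMF}. It includes the values of a nonconstant intersective polynomial and the sets $\{p-1\}$ and $\{p+1\}$, $p$ prime.

\subsection{Graphs}
Write $\chi(H)$ and $\chi_f(H)$ for the chromatic and fractional chromatic numbers of a graph $H$. For infinite $H$, $\chi_f(H)$ is the supremum over finite subgraphs. It is finite exactly when the vertices can be assigned events with probabilities bounded away from $0$, adjacent vertices receiving disjoint events. So if we stop requiring the events to be translates of one set, (II) becomes a statement about graphs. This statement is true, and it follows from a stronger finite theorem.

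\begin{theorem}\label{thm:graph}
For every finite graph $K$ there is a constant $C$, polynomial in $|V(K)|$, with the following property. Every finite graph $H$ with $\chi_f(H)>C$ has a subgraph $H'$ which admits a homomorphism to $K$ and satisfies $\chi(H')=\chi(K)$.
\end{theorem}

\begin{corollary}\label{cor:graph}
Every graph of infinite chromatic number has a subgraph of infinite chromatic number and finite fractional chromatic number.
\end{corollary}

Theorem \ref{thm:graph} also gives further cases of (II), for sparse sets that need not resemble a full difference set.

\begin{corollary}\label{cor:EminusE}
Let $E$ be an infinite linearly independent subset of $G$, where $G$ is torsion-free or $\mathbb F_p^\omega$, or let $E=\{n_1<n_2<\cdots\}\subseteq\mathbb N\subseteq G=\Z$ with $n_{j+1}/n_j\to\infty$. Let $S\subseteq G$, and join distinct $a,b\in E$ when $a-b\in\pm S$. If this graph has infinite fractional chromatic number, then the conclusion of Theorem \ref{thm:square} holds for $S$.
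\end{corollary}

We do not settle (II) in general. The remaining difficulty is described in \S\ref{sec:questions}.

\subsection{Motivating background}
The constructions of \Kriz\ and of Forrest \cite{Forrest} combine Lov\'asz's theorem on Kneser graphs \cite{Lovasz} with dense sets of the kind Ruzsa calls niveau sets \cite{Ruzsa}. In \cite{GrBohr}, Griesmer obtained a Bohr dense set that is not measurably recurrent in each $\mathbb F_p^\omega$. For $p=2$ he made all of its translates topologically recurrent. Whether the latter is possible in other groups is Question 2.2(iii) of \cite{GrSingle}.

Griesmer later proved (III) for $G=\Z$ \cite{GrSep}. He proved (II) for the sets $E-E$ with $E\subseteq\Z$ infinite \cite{GrKriz}, and Conjecture 8.1 of that paper is equivalent to (II) for $\Z$. Liu, Wu, Yang and Zhang \cite{LWYZ} bounded below the chromatic numbers given by Hamming balls in $\mathbb F_p^n$. They also announced that every countably infinite abelian group has a set of topological recurrence that is not a set of measurable recurrence.

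Among graphs, R\"odl \cite{Rodl} found triangle-free subgraphs of large chromatic number in every graph of sufficiently large chromatic number. Steiner \cite{Steiner} extended this to large odd girth, while the corresponding conjecture of Erd\H{o}s and Hajnal for girth is false; see \cite{NW}. Mohar and Wu \cite{MW} proved a fractional version of R\"odl's theorem. Theorem \ref{thm:graph} assumes more than Steiner's theorem, but it allows an arbitrary target $K$. This matters here, since large odd girth does not bound $\chi_f$.

\subsection{Outline of the article}
Section \ref{sec:outline} describes the approach, and \S\ref{sec:balls} collects facts about Hamming balls. Theorems \ref{thm:translates}, \ref{thm:square} and \ref{thm:graph} are proved in \S\ref{sec:translates}, \S\ref{sec:square} and \S\ref{sec:graphs}, respectively.

\section{Outline of the proofs}\label{sec:outline}

\subsection{Finite pieces}
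Let $V$ be a Hamming ball of bounded radius around $(1/P,\dots,1/P)$ in a high-dimensional torus or vector space. Then $V$ needs many colors, yet it shifts a suitable $\Z/P\Z$-valued function by exactly $1$ outside a set of small measure. Our finite pieces are subsets of $S\cap\phi^{-1}(V)$ for a homomorphism $\phi$. The task is to choose $\phi$ so that this intersection still needs many colors.

Under the hypotheses of Theorem \ref{thm:translates}, any $\phi$ with dense image works. For Theorem \ref{thm:square} we choose $\phi$ at random. For Theorem \ref{thm:graph} we label the vertices of $H$ randomly by vertices of $K$. There are too many colorings for a union bound, so we group them into containers, at all scales of a weight function at once.

\subsection{Assembling the pieces}
One proposition joins the pieces in all of our group-theoretic results. Elements of a new piece may translate the coordinates used so far by an unwanted amount $a$. We cancel this by subtracting $a$ times the $\Z/P\Z$-valued function above. Corrections of this kind appear in \cite{Kriz,GrBohr,GrSep}.

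\section{Hamming balls}\label{sec:balls}

\subsection{The coefficient group}
For a prime $P$ let $C_P:=\{0,\frac1P,\dots,\frac{P-1}P\}\subseteq\T$. If $G$ has unbounded exponent, put $\K:=\T$ and call every prime \emph{admissible}. Otherwise fix a prime $p$ attaining $\delta(G)$, put $\K:=C_p$, and call only $p$ admissible. In both cases every point of $\K^D$ can be approximated arbitrarily well by points $a$ with $Pa=0$ for some admissible $P$.

We write $m$ for Haar probability measure and $e(x):=e^{2\pi ix}$. For $v\in\T^d$, $\|v\|$ is the largest distance from a coordinate of $v$ to $0$. Let $\Gamma:=\operatorname{Hom}(G,\K)$, an infinite compact group. We identify $\Gamma^d$ with $\operatorname{Hom}(G,\K^d)$. A \emph{frequency} is an element $b$ of $\Z^d$ if $\K=\T$, and of $\mathbb F_p^d$ if $\K=C_p$. Say that $\phi\in\Gamma^d$ is \emph{$\delta$-small} on $F$ if $\|\phi(x)\|<\delta$ for all $x\in F$. For finite $F$, these $\phi$ form a nonempty open set.

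\begin{lemma}\label{lem:dense}
Almost every $\phi\in\Gamma^d$ has dense image in $\K^d$.
\end{lemma}

\begin{proof}
It suffices to show that $b\cdot\phi\ne0$ almost surely for each nonzero frequency $b$. Suppose $b_j\neq 0$. Given the other coordinates, $b\cdot\phi=0$ confines $\phi_j$ to a coset of $\{\theta\in\Gamma:b_j\theta=0\}$. This subgroup is trivial if $\K=C_p$. If $\K=\T$, it is the annihilator of the infinite group $b_jG$. In both cases it has infinite index, so it is null.
\end{proof}

\subsection{Chromatic numbers}
For an admissible prime $P$ and integers $d>r$, define
\begin{align*}
B(d,r)&:=\{y\in C_P^d: y_j\ne 1/P\text{ for at most $r$ indices }j\},\\
V(d,r,\delta)&:=\{v\in\K^d:\|v-y\|<\delta\text{ for some }y\in B(d,r)\}.
\end{align*}
If $\delta\le1/P$, then $0\notin V(d,r,\delta)$. Put $\zeta:=e(1/P)$.

We use the following consequence of Dold's theorem \cite{Dold}. \emph{If $k$ closed sets cover the unit sphere of $\mathbb C^n$ and $(k-1)(P-1)<2n$, then one of them contains a pair $x,\zeta x$.} For $P=2$ this is the Lusternik--Schnirelmann theorem, and for odd $P$ see \cite[\S2.1]{LWYZ}. The next lemma adapts the method of \cite{LWYZ} to give a radius independent of $d$.

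\begin{lemma}\label{lem:borsuk}
Let $d>r\ge2kP$. Every $k$-coloring of $C_P^d$ has points $y,y'$ of the same color with $y'-y\in B(d,r)$.
\end{lemma}

\begin{proof}
Let $n=kP$. For $z\in\mathbb C\setminus\{0\}$ put $s(z)=l/P$ when $\arg z\in[2\pi l/P,2\pi(l+1)/P)$, and put $s(0)=0$. Off the set $L:=\bigcup_l\zeta^l\mathbb R$, the function $s$ is locally constant and $s(\zeta z)=s(z)+1/P$.

Choose $a_1,\dots,a_d\in\mathbb C^n$ generically. Then any $2n$ of the real linear forms $x\mapsto\operatorname{Im}(\zeta^{-l_j}a_j\cdot x)$ with distinct indices $j$ are independent, whatever the $l_j$. So each unit vector $x$ has $a_j\cdot x\in L$ for fewer than $2n$ indices $j$.

Give $x$ the color of $y(x):=(s(a_j\cdot x))_{j\le d}$. The closure of some color class contains a pair $x,\zeta x$. Take $x'$ and $x''$ in that class, sufficiently near $x$ and $\zeta x$. Then $y(x'')-y(x')$ has $j$th coordinate $1/P$ whenever $a_j\cdot x\notin L$.
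\end{proof}

\subsection{Dense sets}

\begin{lemma}\label{lem:niveau}
Given an admissible $P$, an integer $r$ and $\eta>0$, there are $d>r$ and $0<\delta\le 1/P$ with the following property. Let $D\ge1$, let $a\in\K^D$ satisfy $Pa=0$, and let $A\subseteq\K^D$ be compact. Then there is a compact $A'\subseteq\K^D\times\K^d$ with $m(A')\ge(1-\eta)m(A)$ such that for all $(w,v)\in A'-A'$:
\begin{enumerate}
\item[(i)] if $\|v\|<\delta$, then $w\in A-A$;
\item[(ii)] if $v\in V(d,r,\delta)$, then $w-a\in A-A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l\in\Z/P\Z$ let $\Sigma_l:=\{z\ne0:|\arg(\zeta^{-l}z)|<\pi/P\}$. These open sectors are disjoint, and the complement $\partial$ of their union consists of $P$ rays. For $y\in\K^d$ put $F(y):=\sum_je(y_j)$, and let
\[
Y_l:=\{y\in\K^d:\operatorname{dist}(F(y),\mathbb C\setminus\Sigma_l)\ge2r+1\}.
\]
As $d\to\infty$, $F/\sqrt d$ converges in distribution to a centered Gaussian. It is nondegenerate on $\mathbb C$ unless $\K=C_2$. In that case it is nondegenerate on $\mathbb R$, and $\partial$ is the imaginary axis. So the limit gives $\partial$ measure zero. Hence $m(\bigcup_lY_l)\ge1-\eta$ for some $d>\max(r,P)$. Fix this $d$ and put $\delta:=1/(2\pi d)$.

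If $\|v\|<\delta$, then $|F(y+v)-F(y)|<1$. If $v\in V(d,r,\delta)$, then $|F(y+v)-\zeta F(y)|<2r+1$. So when $y\in Y_l$ and $y+v\in Y_{l'}$, we have $l'=l$ in the first case and $l'=l+1$ in the second. The set $A':=\bigcup_l(A+la)\times Y_l$ therefore has the required properties.
\end{proof}

\section{Proof of Theorem \ref{thm:translates}}\label{sec:translates}

\subsection{Finite recurrence}
We treat two notions together. A set $T\subseteq G$ is \emph{$n$-recurrent in the chromatic sense} if $\chi(T)>n$. It is \emph{$n$-recurrent in the Bohr sense} if for each homomorphism $\psi:G\to\T^n$ there is $t\in T$ with $\|\psi(t)\|<1/n$. Being $n$-recurrent for all $n$ means being a set of topological recurrence in the first case, and having $0$ in the Bohr closure in the second. Both notions satisfy the following.
\begin{enumerate}
\item[(R1)] Every $n$-recurrent set has a finite $n$-recurrent subset.
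\item[(R2)] Given $n$, a homomorphism $\Phi:G\to\T^D$ and $\beta>0$, there is $k$ such that $\{t\in T:\|\Phi(t)\|<\beta\}$ is $n$-recurrent whenever $T$ is $k$-recurrent.
\end{enumerate}
Property (R1) is compactness. For (R2) in the Bohr sense, take $k\ge\max(n+D,1/\beta)$. In the chromatic sense, partition $\T^D$ into $\ell$ cells of diameter less than $\beta$ and take $k=n\ell$. A proper $n$-coloring for the subset, paired with the cell of $\Phi(x)$, would be a proper coloring for $T$.

\begin{definition}\label{def:flexible}
A set $S\subseteq G$ is \emph{flexible}, in either sense, if for each admissible $P$ and each $k$ there is an $r$ with the following property. For all $d>r$, $0<\delta\le1/P$ and finite $F\subseteq G$, some $\phi\in\Gamma^d$ is $\delta$-small on $F$ and makes $S\cap\phi^{-1}(V(d,r,\delta))$ $k$-recurrent.
\end{definition}

\begin{lemma}\label{lem:flexible}
If all translates of $S$ are sets of topological recurrence, then $S$ is flexible in the chromatic sense. If $S$ is dense in the Bohr topology, then $S$ is flexible in the Bohr sense.
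\end{lemma}

\begin{proof}
Once $r,d,\delta,F$ are given, Lemma \ref{lem:dense} provides a $\phi$ with dense image that is $\delta$-small on $F$. For each $y\in C_P^d$ choose $x_y\in G$ with $\|\phi(x_y)-y\|<\delta/4$. Put $T:=S\cap\phi^{-1}(V(d,r,\delta))$.

For the first claim take $r=2kP$, and let $f$ be a $k$-coloring of $G$. Apply Lemma \ref{lem:borsuk} to $y\mapsto f(x+x_y)$ for each $x\in G$. This shows that $G$ is covered by the finitely many sets
\[
Q=\{x:f(x+x_y)=f(x+x_{y'})=i\},\qquad y'-y\in B(d,r),\quad i\le k.
\]
One of them is piecewise syndetic, so its difference set meets every set of topological recurrence (see \cite{GrSingle}). Fix this $Q$, and put $w:=x_{y'}-x_y$.

By hypothesis and (R2), $\{t\in S-w:\|\phi(t)\|<\delta/2\}$ is a set of topological recurrence. So it contains a $t$ with $x,x+t\in Q$ for some $x$. The points $x+x_y$ and $x+t+x_{y'}$ both have color $i$. Their difference $t+w$ lies in $T$, and $0\notin T$. Thus $\chi(T)>k$.

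For the second claim, partition $\T^k$ into $\ell$ cells of diameter less than $1/(2k)$, and take $r=2\ell P$. Given $\psi:G\to\T^k$, color $y$ by the cell of $\psi(x_y)$. Lemma \ref{lem:borsuk} gives $w=x_{y'}-x_y$ with $\|\psi(w)\|<1/(2k)$ and $\phi(w)\in V(d,r,\delta/2)$. By density there is $s\in S$ with $\|\psi(s-w)\|<1/(2k)$ and $\|\phi(s-w)\|<\delta/2$. Then $s\in T$ and $\|\psi(s)\|<1/k$.
\end{proof}

\subsection{Assembling the pieces}

\begin{lemma}\label{lem:compact}
Let $R\subseteq G$ and $c>0$. Suppose that for each finite $T\subseteq R$ there are a homomorphism $\Phi:G\to\K^D$ and a compact $A\subseteq\K^D$ with $m(A)\ge c$ and $\Phi(T)\cap(A-A)=\varnothing$. Then some $X\subseteq G$ has $d^*(X)\ge c$ and $R\cap(X-X)=\varnothing$.
\end{lemma}

\begin{proof}
For Haar random $z$, the set $\{x:z+\Phi(x)\in A\}$ has a translation invariant law on $\{0,1\}^G$. It contains each point with probability at least $c$, and it has no difference in $T$. Let $T$ increase to $R$ and take a weak limit of these laws. The limiting random set almost surely has no difference in $R$. By Fatou's lemma, its expected upper density along a F\o lner sequence is at least $c$.
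\end{proof}

\begin{proposition}\label{prop:assemble}
Let $S,\Omega\subseteq G$ with $\Omega\ne\varnothing$, and let $c<\delta(G)$. Suppose that $S-h$ is flexible, in a fixed sense, for every $h\in\Omega$. Then there is $S'\subseteq S$ such that:
\begin{enumerate}
\item[(i)] $S'-h$ is $n$-recurrent in that sense for all $h\in\Omega$ and all $n$;
\item[(ii)] no translate of $S'$ is a set of measurable recurrence;
\item[(iii)] $S'\cap(X-X)=\varnothing$ for some $X\subseteq G$ with $d^*(X)>c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate $G$ as $g_0=0,g_1,g_2,\dots$. Let $h_1,h_2,\dots$ take each value in $\Omega$ infinitely often.

Choose $\sigma_0\in\K$ and a compact $A_{0,0}\subseteq\K$ with $m(A_{0,0})>\max(c,0)$ and $\sigma_0\notin A_{0,0}-A_{0,0}$. If $\K=\T$, take $\sigma_0=1/2$ and an arc of length slightly less than $1/2$. If $\K=C_p$, take $\sigma_0=1/p$ and $A_{0,0}=\{2i/p:0\le i<\lfloor p/2\rfloor\}$. Fix $\eta_n\in(0,1)$ with $m(A_{0,0})\prod_{n\ge1}(1-\eta_n)>\max(c,0)$. Put $D_0=1$, and let $\Phi_0:G\to\K$ be zero.

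For $n\geq 1$ we construct a homomorphism $\Phi_n:G\to\K^{D_n}$, a point $\sigma_n\in\K^{D_n}$, a finite set $S_n\subseteq S$, and compact sets $A_{j,n}\subseteq\K^{D_n}$ for $0\le j\le n$. They will satisfy the following.
\begin{enumerate}
\item[(a)] $A_{j,n}-A_{j,n}$ contains neither $\sigma_n-\Phi_n(g_j)$ nor any $\Phi_n(s-g_j)$ with $s\in S_{j+1}\cup\dots\cup S_n$.
\item[(b)] $m(A_{n,n})>0$, and $m(A_{j,n})\ge(1-\eta_n)m(A_{j,n-1})$ for $j<n$.
\item[(c)] $S_n-h_n$ is $n$-recurrent.
\end{enumerate}
Condition (a) holds for $n=0$.

\smallskip
\noindent\emph{The choices at stage $n$.}
Write $\Phi,\sigma,A_j$ for $\Phi_{n-1},\sigma_{n-1},A_{j,n-1}$. By (a) and compactness, there is $\beta>0$ such that
\begin{equation}\label{eq:margin}
\|w-(\sigma-\Phi(g_j))\|<\beta\ \Longrightarrow\ w\notin A_j-A_j\qquad(j<n).
\end{equation}
Choose an admissible $P$ and a point $a\in\K^{D_{n-1}}$ with
\begin{equation}\label{eq:a}
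Pa=0,\qquad\|\Phi(h_n)-\sigma-a\|<\beta/2.
\end{equation}
Take $k$ from (R2) for $n,\Phi,\beta/2$. Next take $r$ from the flexibility of $S-h_n$ for $P,k$. Then take $d,\delta$ from Lemma \ref{lem:niveau} for $P,r,\eta_n$.

Flexibility gives a $\phi\in\Gamma^d$ that is $\delta/3$-small on
\[
\{g_0,\dots,g_n,h_n\}\cup S_1\cup\dots\cup S_{n-1}
\]
and makes $(S-h_n)\cap\phi^{-1}(V(d,r,\delta/3))$ $k$-recurrent. By (R2) and (R1), this set has a finite $n$-recurrent subset $T$ on which $\|\Phi\|<\beta/2$. With $u:=(1/P,\dots,1/P)\in\K^d$, put
\[
S_n:=h_n+T,\qquad\Phi_n:=(\Phi,\phi),\qquad\sigma_n:=(\sigma+a,u).
\]
For $j<n$, let $A_{j,n}$ be the set $A_j'$ of Lemma \ref{lem:niveau}. The second component of $\sigma_n-\Phi_n(g_n)$ lies in $V(d,r,\delta)$, so this point is nonzero. Let $A_{n,n}$ be a closed ball about $0$ so small that its difference set omits this point.

\smallskip
\noindent\emph{Verification.}
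Only (a) for $j<n$ remains to be checked. There are three kinds of points.

If $s\in S_{j+1}\cup\dots\cup S_{n-1}$, then $\|\phi(s-g_j)\|<\delta$ and $\Phi(s-g_j)\notin A_j-A_j$. Lemma \ref{lem:niveau}(i) excludes $\Phi_n(s-g_j)$.

If $s=h_n+t$ with $t\in T$, then $\phi(s-g_j)\in V(d,r,\delta)$. By \eqref{eq:a}, $\Phi(s-g_j)-a$ is at distance less than $\beta$ from $\sigma-\Phi(g_j)$. So \eqref{eq:margin} and Lemma \ref{lem:niveau}(ii) exclude $\Phi_n(s-g_j)$.

Finally, $\sigma_n-\Phi_n(g_j)=(w,v)$ with $v\in V(d,r,\delta)$ and $w-a=\sigma-\Phi(g_j)$. Lemma \ref{lem:niveau}(ii) excludes this point as well.

\smallskip
\noindent\emph{Conclusion.}
Let $S':=\bigcup_nS_n$. Part (i) follows from (c). By (a), (b) and Lemma \ref{lem:compact}, for each $j$ there is $X_j\subseteq G$ with
\[
d^*(X_j)\ge m(A_{j,j})\prod_{n>j}(1-\eta_n)>0
\]
whose difference set misses $\bigcup_{n>j}S_n-g_j$. The case $j=0$ is (iii).

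The rest of $S'-g_j$ is finite, so it admits a proper coloring of $G$ with finitely many colors. Some color class meets $X_j$ in a set of positive upper Banach density. The difference set of that intersection contains no nonzero element of $S'-g_j$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:translates}]
The hypotheses of (I) and (III) are translation invariant. By Lemma \ref{lem:flexible}, every translate of $S$ is flexible in the appropriate sense. Apply Proposition \ref{prop:assemble} with $\Omega=G$.
\end{proof}

We record the form of the proposition needed below.

\begin{corollary}\label{cor:assemble}
If $\pm S$ is flexible in the chromatic sense, then $S$ contains a set of topological recurrence, no translate of which is a set of measurable recurrence.
\end{corollary}

\begin{proof}
Proposition \ref{prop:assemble} with $\Omega=\{0\}$ gives a set $T\subseteq\pm S$ with these properties. Put $S':=S\cap\pm T$. Then $\pm S'=\pm T$, so $\chi(S')=\infty$. Also $S'-g\subseteq(T-g)\cup-(T+g)$. A union of two sets that are not measurably recurrent is not measurably recurrent, as one sees from the product of two measure preserving systems.
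\end{proof}

\section{Proof of Theorem \ref{thm:square}}\label{sec:square}

\subsection{A random homomorphism}
By Corollary \ref{cor:assemble} it suffices to show that $\pm S$ is flexible. Fix $P$ and $k$, let $r=2kP$, and fix $d,\delta,F$ as in Definition \ref{def:flexible}. Abbreviate $V(d,r,\delta)$ to $V(\delta)$.

Choose a real trigonometric polynomial $z$ on $\K^d$ that has mean $\theta>0$ and lies below the indicator of $\{\|v\|<\delta/4\}$. Put $\kappa:=\theta^2/(8k^2)$. Choose a continuous $w:\K^d\to[0,1]$ equal to $1$ on $V(\delta/2)$ and vanishing off $V(\delta)$. Choose a trigonometric polynomial $w_1$ with $\|w-w_1\|_\infty<\kappa/4$.

Take $\nu$ and $\rho=\sum_i\lambda_i\,\mu_i*\check\mu_i$ from Definition \ref{def:square}, with $\varepsilon$ sufficiently small in terms of these choices. Since $\nu(0)=0$, we have
\[
\sum_i\lambda_i\sum_x\mu_i(x)^2=\rho(0)<\varepsilon.
\]

Let $\phi\in\Gamma^d$ be Haar random. Our hypothesis on $G$ ensures that $\mathbb E\,e(b\cdot\phi(x))=0$ whenever $x\ne0$ and the frequency $b$ is nonzero. Hence $\mathbb E\,|\sum_x\mu_i(x)e(b\cdot\phi(x))|^2=\sum_x\mu_i(x)^2$. Put
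\[
\Delta_i(\phi):=\sum_{b\ne0}|\hat z(b)|\,\Bigl|\sum_x\mu_i(x)e(b\cdot\phi(x))\Bigr|.
\]
The Cauchy--Schwarz inequality gives $\mathbb E\sum_i\lambda_i\Delta_i\le\|\hat z\|_1\sqrt\varepsilon$. The $\phi$ that are $\delta$-small on $F$ form a set of positive measure, independent of $\varepsilon$. For small $\varepsilon$ we can therefore fix such a $\phi$ with $\sum_i\lambda_i\Delta_i(\phi)\le\theta/4$.

Call $i$ \emph{good} if $\Delta_i(\phi)\le\theta/2$. The good indices have total weight $\sum\lambda_i\ge1/2$. For $y\in C_P^d$ let $Z_y:=\{x:\|\phi(x)-y\|<\delta/4\}$. For good $i$,
\begin{equation}\label{eq:cells}
\mu_i(Z_y)\ge\sum_x\mu_i(x)z(\phi(x)-y)\ge\theta/2\qquad\text{for every }y\in C_P^d.
\end{equation}

\subsection{Counting monochromatic pairs}
Let $f$ be a $k$-coloring of $G$, and let $M$ be an invariant mean on $G$. The function
\[
\gamma(t):=M_x\,1[f(x)=f(x+t)]
\]
is positive definite, with $0\le\gamma\le\gamma(0)=1$. For a finitely supported measure $\pi$ on $G$ and a function $q$ on $\K^d$, write
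\[
I(\pi,q):=\sum_t\pi(t)\,q(\phi(t))\,\gamma(t).
\]

Fix a good $i$ and a point $g\in G$. By \eqref{eq:cells}, for each $y$ there is a color taken by $x\mapsto f(g+x)$ on a subset of $Z_y$ of $\mu_i$-measure at least $\theta/(2k)$. By Lemma \ref{lem:borsuk}, two points $y,y'$ with $y'-y\in B(d,r)$ receive the same color in this way. Thus the pairs $(x,x')$ with $f(g+x)=f(g+x')$ and $\phi(x'-x)\in V(\delta/2)$ have $\mu_i\times\mu_i$-measure at least $\theta^2/(4k^2)$. Averaging over $g$ with $M$, and then over $i$, gives
\[
I(\rho,w)\ge\kappa.
\]

For each frequency $b$, the function $t\mapsto e(b\cdot\phi(t))\gamma(t)$ is positive definite and equals $1$ at $0$. By Bochner's theorem, $|I(\nu,w_1)-I(\rho,w_1)|\le\varepsilon\|\hat w_1\|_1$. Consequently
\[
I(\nu,w)\ge\kappa-\kappa/2-\varepsilon\|\hat w_1\|_1>0
\]
for small $\varepsilon$. So some nonzero $t\in\pm S$ has $\phi(t)\in V(\delta)$ and $\gamma(t)>0$. Since $f$ was arbitrary, $\chi(\pm S\cap\phi^{-1}(V(\delta)))>k$. This proves Theorem \ref{thm:square}.\qed

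\subsection{Examples}\label{sec:examples}
Suppose $x_1,\dots,x_N$ are distinct and $x_i-x_j\in\pm S$ for $i\ne j$. Let $\mu$ be uniform on the $x_i$, and let $\nu$ be the law of $x_i-x_j$ for a uniformly chosen pair $i\ne j$. Then $\|\hat\nu-|\hat\mu|^2\|_\infty\le2/N$. So $S$ has square type if $N$ can be arbitrarily large.

Now let $S\subseteq\Z$ satisfy the criterion of \cite{KMF}: for each $n$, the set $S\cap n!\,\Z$ contains a sequence $(s_j)$ such that $(s_j\alpha)$ is uniformly distributed modulo $1$ for every irrational $\alpha$. We may discard the terms equal to $0$. Let $\nu_{n,N}$ be the empirical measure of the first $N$ terms. For each $n$, restrict $N$ to a subsequence along which $\hat\nu_{n,N}$ converges at every rational point.

The iterated limit $\lim_n\lim_N\hat\nu_{n,N}$ is $1$ at rationals and $0$ at irrationals. Hence the uniformly bounded functions $\hat\nu_{n,N}-|\hat\nu_{n,N}|^2$ have iterated pointwise limit $0$. By dominated convergence, $0$ lies in their weak closure in $C(\T)$. By the Hahn--Banach theorem it lies in the norm closure of their convex hull. So $S$ has square type.

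\section{Proof of Theorem \ref{thm:graph}}\label{sec:graphs}

We use a weighted version of the container algorithm of Kleitman and Winston \cite{KW}. Ordering the vertices by weight and working with all initial segments is an idea of Mohar and Wu \cite{MW}.

Let $q:=|V(K)|$ and $k:=\chi(K)-1$. We may assume $k\ge1$. Choose $\varepsilon\in(0,1)$ and an integer $j_0$ with
\[
\varepsilon\log(eqk/\varepsilon)\le\frac1{8q},\qquad\sum_{j>j_0}e^{-j/(8q)}<1,
\]
and put
\[
D:=4qk/\varepsilon,\qquad C:=\max\bigl(4j_0,\ 4q^2k(D+1)\bigr).
\]
Both $1/\varepsilon$ and $j_0$ can be taken to be $O(q\log 2q)$, so $C$ is polynomially bounded in $q$.

Suppose $\chi_f(H)>C$. By linear programming duality there is a probability measure $w$ on $V(H)$ giving every independent set weight less than $1/C$. List the vertices as $v_1,\dots,v_n$ in order of nonincreasing weight.

For a labeling $\phi:V(H)\to V(K)$, let $H_\phi$ consist of the edges $uv$ of $H$ for which $\phi(u)\phi(v)$ is an edge of $K$. Then $\phi$ is a homomorphism from $H_\phi$ to $K$. It suffices to find $\phi$ with $\chi(H_\phi)>k$.

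\subsection{Containers}
Let $\Omega:=V(H)\times V(K)\times\{1,\dots,k\}$. Join $(u,y,i)$ to $(v,y',i')$ when $uv\in E(H)$, $yy'\in E(K)$ and $i=i'$. Give $(v,y,i)$ the weight $w(v)$, so that $\Omega$ has total weight $qk$. Order $\Omega$ compatibly with the order of the vertices, and let $\Omega_j$ be the initial segment lying over $v_1,\dots,v_j$.

Given an independent set $I\subseteq\Omega$, run the following procedure. Start with $\mathcal A=\Omega$ and $T=\varnothing$, and examine the elements $z\in\Omega$ in order. Call $z$ \emph{heavy} if it is still in $\mathcal A$ and its later neighbors in $\mathcal A$ have total weight greater than $Dw(z)$. If $z$ is not heavy, do nothing. If $z$ is heavy, remove it from $\mathcal A$. If in addition $z\in I$, put $z$ in $T$ and remove its later neighbors from $\mathcal A$.

The final sets have these properties.
\begin{enumerate}
\item[(C1)] $I\subseteq\mathcal A\cup T$, because $I$ is independent and $T\subseteq I$.
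\item[(C2)] $w(T)\le qk/D$, because each $z\in T$ removes weight at least $Dw(z)$.
\item[(C3)] The later neighbors in $\mathcal A$ of any $z\in\mathcal A$ have total weight at most $Dw(z)$.
\item[(C4)] $\mathcal A\cap\Omega_j$ is determined by $T\cap\Omega_j$.
\end{enumerate}
For (C4), note that $T\cap\Omega_j$ records every answer about $I$ used while examining $\Omega_j$, and that later steps do not change $\mathcal A\cap\Omega_j$.

Call a vertex $v$ \emph{full} if for every $y\in V(K)$ there is an $i$ with $(v,y,i)\in\mathcal A$.

\begin{lemma}\label{lem:full}
For every independent $I\subseteq\Omega$, the full vertices have total weight less than $1/4$.
\end{lemma}

\begin{proof}
For a full vertex $v$, choose one such $i$ for each $y$. This is a $k$-coloring of $K$, so it is not proper. Hence there are an edge $yy'$ and a color $i$ with $(v,y,i),(v,y',i)\in\mathcal A$.

Suppose the full vertices have weight at least $1/4$. Then some set $U$ of weight at least $1/(4q^2k)$ shares one triple $(y,y',i)$. If $u,v\in U$ are adjacent in $H$, then $(u,y,i)$ and $(v,y',i)$ are adjacent elements of $\mathcal A$. By (C3), the later neighbors in $U$ of each $u\in U$ have weight at most $Dw(u)$.

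Repeatedly select the first remaining vertex of $U$ and discard its neighbors. This gives an independent set of weight at least $w(U)/(D+1)\ge1/C$, a contradiction.
\end{proof}

\subsection{Choosing the labeling}
Consider the pairs $(j,T_0)$ such that $T_0=T\cap\Omega_j$ for some independent set $I$. By (C4), the pair determines which of $v_1,\dots,v_j$ are full. Let $Z(j,T_0)$ be the set of those that are not full and carry no element of $T_0$. For each $v\in Z(j,T_0)$ fix a label $y_v$, depending only on $(j,T_0)$ and $v$, such that no $(v,y_v,i)$ lies in $\mathcal A$.

Call the pair \emph{relevant} if
\[
j>j_0,\qquad|T_0|\le\varepsilon j,\qquad|Z(j,T_0)|\ge j/4.
\]
Choose $\phi$ uniformly at random. For a relevant pair, the probability that $\phi(v)\ne y_v$ for all $v\in Z(j,T_0)$ is at most $e^{-j/(4q)}$. For each $j$, the number of possible $T_0$ is at most
\[
\sum_{i\le\varepsilon j}\binom{qkj}{i}\le(eqk/\varepsilon)^{\varepsilon j}\le e^{j/(8q)}.
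\]
By the choice of $j_0$, we can fix $\phi$ so that every relevant pair has some $v\in Z(j,T_0)$ with $\phi(v)=y_v$.

Suppose $H_\phi$ has a proper $k$-coloring $f$. Run the procedure on the independent set
\[
I:=\{(v,\phi(v),f(v)):v\in V(H)\},
\]
and put $T_j:=T\cap\Omega_j$. If $v\in Z(j,T_j)$, then $(v,\phi(v),f(v))\in\mathcal A$ by (C1), so $\phi(v)\ne y_v$. Therefore none of the pairs $(j,T_j)$ is relevant.

Let $N_j$ be the number of vertices among $v_1,\dots,v_j$ that are not full. We always have $N_j\le j$ and $N_j\le|Z(j,T_j)|+|T_j|$. In each of the three ways in which relevance can fail, we obtain
\[
N_j\le\frac j4+\frac{|T_j|}{\varepsilon}+\min(j,j_0).
\]
This holds for every $j$, and the weights are nonincreasing. Summation by parts and (C2) now bound the total weight of the vertices that are not full by
\[
\frac14+\frac{w(T)}\varepsilon+\sum_{j\le \min(j_0,n)}w(v_j)\le\frac14+\frac{qk}{D\varepsilon}+\frac{j_0}C\le\frac34.
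\]
This contradicts Lemma \ref{lem:full}. Hence $\chi(H_\phi)>k$, and Theorem \ref{thm:graph} is proved.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
If $\chi_f(H)<\infty$, take $H$ itself. Otherwise $\chi_f$ stays infinite when finitely many vertices are deleted. Let $K_n$ be the Kneser graph on the $n$-element subsets of a $3n$-element set. It has $\chi_f(K_n)\le3$, and $\chi(K_n)=n+2$ by \cite{Lovasz}. Theorem \ref{thm:graph} gives vertex-disjoint finite subgraphs $H_n$ of $H$ which map to $K_n$ and have $\chi(H_n)=n+2$. Their union has infinite chromatic number and fractional chromatic number at most $3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:EminusE}]
We show that $\pm S$ is flexible, with $r=2kP$. Fix $d,\delta,F$. There is a finite $E_0\subseteq E$ with the following property: every map from a finite subset of $E\setminus E_0$ to $\K^d$ is at distance less than $\delta/2$ from some $\phi\in\Gamma^d$ that is $\delta$-small on $F$.

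For independent $E$, choose $E_0$ so that the subgroups generated by $F$ and by $E\setminus E_0$ meet trivially, and extend a homomorphism from their direct sum. For $E=\{n_j\}$, take each coordinate of $\phi$ in the form $x\mapsto\alpha x$. Choose $\alpha$ by nested intervals, starting from a short interval about $0$. This is possible once $n_j$ and $n_{j+1}/n_j$ are large.

Let $K$ be the graph on $C_P^d$ joining $y,y'$ when $y'-y\in\pm B(d,r)$. Lemma \ref{lem:borsuk} gives $\chi(K)>k$. By Theorem \ref{thm:graph}, the graph on $E\setminus E_0$ has a finite subgraph $H'$ with $\chi(H')>k$ and a homomorphism to $K$. Approximate this homomorphism by a $\phi$ as above. Every edge of $H'$, suitably oriented, has its difference in $\pm S\cap\phi^{-1}(V(d,r,\delta))$. So this set is $k$-recurrent, and Corollary \ref{cor:assemble} applies.
\end{proof}

\subsection{Questions}\label{sec:questions}
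For (II) it suffices to treat sets of measurable recurrence, whose Cayley graphs have infinite fractional chromatic number. Theorem \ref{thm:graph} applies to those graphs, but the subgraphs it finds are not translation invariant. Restricting the labelings to homomorphisms leaves too little randomness for the union bound.

\begin{question}
Is $\pm S$ flexible whenever $S\subseteq\Z$ is a set of measurable recurrence?
\end{question}

A positive answer would prove Conjecture 8.1 of \cite{GrKriz}. A positive answer to the next question would allow $\chi$ in place of $\chi_f$ in Corollary \ref{cor:EminusE}, and it would also imply Steiner's theorem.

\begin{question}
Does Theorem \ref{thm:graph} hold, for some $C=C(K)$, under the weaker hypothesis $\chi(H)>C$?
\end{question}

\end{document}
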